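# A short proof of log-concavity for type A cluster monomials in fan coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun proved that the Laurent coefficients of a type $A_n$ cluster monomial, expanded in a fan cluster, are log-concave and unimodal, without internal zeros, in every coordinate direction. We give a short elementary proof with no case analysis. The same method also shows that every coordinate slice is real-rooted.

## 1. Introduction

Let $\mathcal A$ be the coefficient-free cluster algebra with initial cluster $(x_1,\dots,x_n)$ and initial quiver $1\to2\to\cdots\to n$. This covers every linear orientation, since reversing all arrows does not change the exchange relations. A *cluster monomial* is a product of nonnegative powers of the variables of one cluster.

A *slice in direction $j$* of a Laurent polynomial in $x_1,\dots,x_n$ is the sequence of coefficients obtained by fixing the exponents of all $x_i$ with $i\ne j$ and letting the exponent of $x_j$ run through $\mathbb Z$.

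**Theorem 1** (Chen–Sun [CS, Theorem 1.3]). *Every slice of every cluster monomial of $\mathcal A$ is log-concave and unimodal, and has no internal zeros.*

**Previous work.** Chen, Huang and Sun [CHS] proved log-concavity for cluster variables of type $A_n$ and cluster monomials of type $A_2$. They conjectured it for all cluster monomials of type $A_n$ in every initial seed. Chen [C] proved log-concavity and unimodality in type $A_3$, using zeros of Jacobi polynomials and Newton's inequalities. Theorem 1 settles the conjecture for fan seeds. We do not consider other seeds.

The only earlier proof of Theorem 1 that I know is the one in [CS]. It writes a cluster monomial as a specialization of a product of linear forms, and finds the support and coefficients of that product by counting labelled assignments. It then uses three different arguments:

- for $n$ even, a log-concavity theorem along arbitrary lattice lines;
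- for $n$ and $j$ odd, a degree argument;
- for $n$ odd and $j$ even, a classification of intervals by position and by the parities of their endpoints, followed by a convolution.

**What is new.** We keep two ideas from [CS], the product of linear forms and the convolution, and we assume none of the results of that paper. The simplification comes from three changes.

1. We parametrize the terms contributing to a slice by the two exponents adjacent to $j$, and pass to partial sums. Up to constants, there are only three different partial sums (Lemma 3). This replaces the explicit solution of the exponent equations and the classification of intervals.
2. We treat the total-degree condition as one more log-concave factor instead of solving it. This removes the three cases and the theorem on lattice lines.
3. One application of the Leibniz rule replaces the counting argument and the description of the support.

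Section 2 lists the standard facts we use, and Section 3 is the entire proof. Section 4, which is not needed for Theorem 1, derives a stronger statement that I believe is new for general $n$.

**Theorem 2.** *If $(c_q)$ is a nonzero slice of a cluster monomial of $\mathcal A$, then all zeros of $\sum_q c_qx^q$ in $\mathbb C\setminus\{0\}$ are real and negative.*

## 2. Standard facts

**The polygon model** [FZ, §12]. Label the vertices of a convex $(n+3)$-gon $*,0,1,\dots,n+1$ in cyclic order. The cluster variables $p_{ab}$ of $\mathcal A$ correspond to the diagonals, and the clusters to the triangulations. The initial cluster is the fan $x_i=p_{*i}$, $1\le i\le n$. Put $p_{ab}=1$ for the sides, and accordingly $x_0=x_{n+1}=1$. Then any four vertices in cyclic order satisfy the Ptolemy relation
$$p_{ac}\,p_{bd}=p_{ab}\,p_{cd}+p_{ad}\,p_{bc}.$$

**Log-concave sequences.** Call $f:\mathbb Z\to\mathbb R_{\ge0}$ *LC* if $f(q)^2\ge f(q-1)f(q+1)$ for all $q$ and the support of $f$ is an interval, possibly empty or unbounded. Equivalently, the support is an interval on which the ratios of consecutive terms are nonincreasing. In particular, an LC sequence of finite support is unimodal.

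**(L1)** Shifts, reflections and pointwise products of LC sequences are LC. Nonnegative constants, the indicator of a point, $q_+=\max(q,0)$, and $1/q!$ (taken to be $0$ for $q<0$) are LC.

**(L2)** If $a$ and $b$ are LC and vanish on the negative integers, then their convolution $c=a*b$ is LC.

Fact (L1) is immediate. Fact (L2) is classical [S, Proposition 2], and we recall its proof. The support of $c$ is a sum of two intervals, hence an interval. The Cauchy–Binet formula gives
$$c_q^2-c_{q-1}c_{q+1}=\sum_{u\le v}\bigl(a_ua_v-a_{u-1}a_{v+1}\bigr)\bigl(b_{q-v}b_{q-u}-b_{q-v-1}b_{q-u+1}\bigr),$$
and both brackets are nonnegative because consecutive ratios are nonincreasing.

## 3. Proof of Theorem 1

Let $M$ be a cluster monomial. For $k\in\mathbb Z^{n+1}$ and an interval $I\subseteq\{1,\dots,n+1\}$, write $k(I)=\sum_{i\in I}k_i$. Write $|k|=k_1+\dots+k_{n+1}$, and let $[z^k]F$ be the coefficient of $z_1^{k_1}\cdots z_{n+1}^{k_{n+1}}$ in a polynomial $F$.

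### Step 1. A product of linear forms

For $0\le a<b-1\le n$, the Ptolemy relation for $*,a,b-1,b$ reads $x_{b-1}p_{ab}=x_a+x_bp_{a,b-1}$. Dividing by $x_ax_{b-1}x_b$ and using induction from $p_{a,a+1}=1$, we get
$$\frac{p_{ab}}{x_ax_b}=\sum_{a<i\le b}\frac1{x_{i-1}x_i}.$$
Hence, up to a monomial factor, $M$ is obtained by substituting $z_i=1/(x_{i-1}x_i)$ in a polynomial
$$P=\ell_1\cdots\ell_d,\qquad \ell_r=\sum_{i\in I_r}z_i .$$
There is one interval $I_r=(a,b]$ for each non-initial factor $p_{ab}$ of $M$, counted with multiplicity.

The diagonals do not cross, so two such intervals $(a,b]$ and $(a',b']$ never satisfy $a<a'<b<b'$. They are therefore nested or disjoint. Number the intervals in order of nondecreasing length. Then each $I_u$ with $u<r$ is contained in $I_r$ or disjoint from it. Let $m_r$ be the number of $u<r$ with $I_u\subseteq I_r$.

### Step 2. The Leibniz rule

Put $W=z_1+\dots+z_{n+1}$ and
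$$P_r=\ell_1\cdots\ell_r\,\frac{W^{d-r}}{(d-r)!}\qquad(0\le r\le d),$$
so that $P_0=W^d/d!$ and $P_d=P$.

The derivation $\theta_r=\sum_{i\in I_r}z_i\,\partial/\partial z_i$ sends $W$ to $\ell_r$. For $u<r$, it sends $\ell_u$ to $\ell_u$ if $I_u\subseteq I_r$, and to $0$ otherwise. So $\theta_rP_{r-1}=m_rP_{r-1}+P_r$, that is,
$$[z^k]P_r=\bigl(k(I_r)-m_r\bigr)\,[z^k]P_{r-1}.\tag{1}$$
Both coefficients in (1) are nonnegative, so we may replace the multiplier by its positive part. Starting from the multinomial expansion of $P_0$, we obtain for every $k\in\mathbb Z^{n+1}$
$$[z^k]P=\mathbf 1_{|k|=d}\;\prod_{i=1}^{n+1}\frac1{k_i!}\;\prod_{r=1}^d\bigl(k(I_r)-m_r\bigr)_+ .\tag{2}$$
This is a form of [CS, Proposition 4.3]. Note that *every factor in (2), including the first, is an LC function of an interval sum $k(I)$.*

### Step 3. Interval sums on a slice

The substitution sends $z^k$ to $\prod_{i=1}^nx_i^{-(k_i+k_{i+1})}$. Up to a shift and a reflection, a slice of $M$ in direction $j$ is therefore the finitely supported sequence
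$$C(q)=\sum_{k\in K,\ k_j+k_{j+1}=q}[z^k]P,$$
where, for some fixed integers $\beta_i$,
$$K=\{k\in\mathbb Z^{n+1}:\ k_i+k_{i+1}=\beta_i\ \text{ for }1\le i\le n,\ i\ne j\}.$$
Put $s=k_j$ and $t=k_{j+1}$. These can be chosen freely, and the equations then determine the other coordinates, working outwards from $j$. So $k\mapsto(s,t)$ is a bijection $K\to\mathbb Z^2$.

**Lemma 3.** *On $K$, each interval sum $k(I)$ is an integer constant plus one of $0,\ \pm s,\ \pm t,\ \pm(s+t)$.*

*Proof.* Define $h_0,\dots,h_{n+1}$ by $h_j=0$ and $h_i-h_{i-1}=k_i$. Then
$$(h_{j-1},h_j,h_{j+1})=(-s,0,t),\qquad h_{i+1}-h_{i-1}=\beta_i\quad(i\neq j).$$
Moving outwards in steps of two, we see that every $h_i$ differs by a constant from one of $-s,0,t$. For $I=(a,b]$ we have $k(I)=h_b-h_a$. ∎

### Step 4. Conclusion

By Lemma 3 and (L1), each factor of (2), restricted to $K$, is an LC function of $s$, of $t$, or of $s+t$. Grouping the factors gives
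$$[z^k]P=A(s)\,B(t)\,H(s+t)\qquad(k\in K)$$
with $A$, $B$, $H$ all LC. Here $A$ contains the factor $1/s!$ and $B$ contains $1/t!$, so both vanish on the negative integers. Summing over $s+t=q$ gives
$$C(q)=H(q)\,(A*B)(q).$$
By (L2) and (L1), $C$ is log-concave and has no internal zeros. It has finite support, so it is unimodal. This proves Theorem 1. ∎

**Example.** Let $n=3$ and $M=p_{13}\,p_{14}\,p_{04}$, so that $P=(z_2+z_3)(z_2+z_3+z_4)W$. Take $j=2$, $\beta_1=1$ and $\beta_3=2$. Then $k=(1-s,\,s,\,t,\,2-t)$, and (2) gives
$$A(s)=\frac{(s+1)_+}{s!\,(1-s)!},\qquad B(t)=\frac1{t!\,(2-t)!},\qquad H(q)=q_+ .$$
For $q=0,1,2,3$ we get $A*B=(\tfrac12,2,\tfrac52,1)$ and $C=(0,2,5,3)$.

**Remark.** The three cases of [CS] differ only in where the factor $\mathbf 1_{|k|=d}$ ends up. It belongs to $A$ or $B$ when $n$ is even, it belongs to $H$ when $n$ and $j$ are odd, and it is constant otherwise. The proof above does not depend on which of these occurs.

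## 4. Real-rootedness

We keep the notation of Section 3. We use the recursion (1) and Lemma 3, but neither formula (2) nor convolution.

A Laurent polynomial is *stable* if it is identically zero or has no zero with all variables in the open upper half-plane. Stability is preserved by products, by multiplication by a Laurent monomial, and by substituting $-1/y$ for a variable $y$. For ordinary polynomials it is also preserved by partial differentiation, by setting a variable equal to a real number, and by coefficientwise limits of bounded degree [W, §2 and Lemma 2.4].

Let $G$ be a stable Laurent polynomial, $y$ one of its variables, and $c$ an integer. We need two consequences of these facts.

**(S1)** *The coefficient of $y^c$ in $G$ is stable.*

To see this, clear denominators, differentiate the required number of times, and set $y=0$.

**(S2)** *Let $\varepsilon=\pm1$. If $c+\varepsilon e\ge0$ for every exponent $e$ of $y$ occurring in $G$, then $(c+\varepsilon\,y\partial_y)G$ is stable.*

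For $\varepsilon=1$, this expression equals $y^{1-c}\partial_y(y^cG)$, and $y^cG$ is a polynomial in $y$. The substitution $y\mapsto-1/y$ reduces the case $\varepsilon=-1$ to this one.

*Proof of Theorem 2.* Take new variables $y_0,\dots,y_{n+1}$ and substitute $z_i=(y_i/y_{i-1})^{(-1)^i}$. With $k_0=k_{n+2}=0$, this sends
$$z^k\longmapsto\prod_{i=0}^{n+1}y_i^{(-1)^i(k_i+k_{i+1})}.$$
For a polynomial $F(z)$, let $\pi F$ be the coefficient of $\prod_{1\le i\le n,\ i\ne j}y_i^{(-1)^i\beta_i}$ after this substitution. Thus
$$\pi F=\sum_{k\in K}\bigl([z^k]F\bigr)\;y_0^{k_1}\;y_j^{(-1)^j(s+t)}\;y_{n+1}^{(-1)^{n+1}k_{n+1}}.$$
The equations defining $K$ give $k_1=\text{const}\pm s$ and $k_{n+1}=\text{const}\pm t$. So distinct $k\in K$ give distinct monomials, and Lemma 3 takes the following form.

> $(\ast)$ Each interval sum $k(I)$ is either constant on $K$, or an integer constant plus or minus the exponent of one of $y_0,\ y_j,\ y_{n+1}$.

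We show by induction on $r$ that $\pi P_r$ is stable.

For $r=0$, let $Q_N=\prod_{i=1}^{n+1}(1+z_i/N)^N$, and let $R_N$ be its homogeneous part of degree $d$. The substitution turns $Q_N$ into a Laurent monomial times a product of linear forms with positive coefficients. Such a product is stable, so $\pi Q_N$ is stable by (S1).

Apply $(\ast)$ to $|k|$. It shows that $\pi R_N$ is zero, or all of $\pi Q_N$, or the part of $\pi Q_N$ in which one variable has a prescribed exponent. So $\pi R_N$ is stable by (S1). As $N\to\infty$, we have $R_N\to W^d/d!=P_0$ coefficientwise. Hence $\pi P_0$ is stable.

Now suppose that $\pi P_{r-1}$ is stable. By (1), $\pi P_r$ is obtained from it by multiplying each term by $k(I_r)-m_r$. This multiplier is nonnegative on every term that occurs, because $P_{r-1}$ and $P_r$ have nonnegative coefficients. By $(\ast)$, the operation is either multiplication by a constant or an instance of (S2). So $\pi P_r$ is stable.

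Finally, set $y_0=y_{n+1}=1$ in $\pi P_d=\pi P$. We find that $\sum_qC(q)\,y_j^{(-1)^jq}$ is stable. It is nonzero with real coefficients, so it has no nonreal zeros. Its coefficients are nonnegative, so it has no positive zeros. Shifting or reflecting $C$ preserves both conclusions. ∎

**Corollary 4.** *If a slice $(c_q)$ of a cluster monomial of $\mathcal A$ has support $\{q_0,\dots,q_0+D\}$, then the sequence $c_{q_0+i}\big/\binom Di$, $0\le i\le D$, is log-concave.*

*Proof.* These are Newton's inequalities (see [S]) for the real-rooted polynomial $\sum_{i=0}^Dc_{q_0+i}x^i$. ∎

Theorem 2 does not extend to arbitrary products of cluster variables. For $n=3$, the diagonals $03$ and $14$ cross. The coefficient of $x_1^0x_3^0$ in $p_{03}\,p_{14}$ is $1+2x_2^{-1}+2x_2^{-2}$, which has nonreal zeros.
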